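# Cycle expansions of returning orbits have algebraic branch points up to a sharp threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

When a chaotic map drives diffusion along a line and only the orbits that return to their starting cell are kept, the cycle expansion has a branch point. Mainieri computed it for piecewise linear maps and conjectured that in general the expansion splits into a regular factor and a factor with algebraic singularities. I prove this, in every disk of the complex plane, for nonlinear two-branch maps that satisfy an explicit geometric inequality. I then show that the constant in the inequality is optimal. Beyond it, a map with one linear and one quadratic branch has a non-algebraic singularity at which branch points accumulate. For every analytic map the expansion still continues along almost every ray, where cycles of length at most $N$ determine it with error $O(e^{-bN^2})$.

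# Introduction

Pruning puts singularities into cycle expansions, and the singularities limit their convergence. To learn what they look like, Mainieri [1] studied a particle that hops along a chain of cells under an expanding map, and pruned the orbits that fail to return. For maps with two or four slopes he found a regular factor times a factor containing a square root. He conjectured that such a factorization, with algebraic branch points, is the general situation. He also proposed using it to accelerate convergence.

The piecewise linear case is now well understood. Generating functions of returning walks are products of roots of a polynomial [2, 3]. Clair proved that the zeta function of a graph with a $\mathbb Z$ action is algebraic [4], and Kontsevich [5] and Kassel and Reutenauer [6] proved algebraicity for matrices over the group ring of a free group. All of this needs a finite transfer matrix, which a curved branch does not provide. For curved branches the results I know of are local: limit theorems for returning orbits [7, 8] describe the singularity nearest the origin. For a different kind of pruning, that of unimodal maps, Dahlqvist found natural boundaries [9]. It was therefore not clear that the expansion of a nonlinear diffusion model can be continued far at all.

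I obtain three results for real-analytic maps.

1. The conjectured factorization holds for *round* two-branch maps, defined below. All singularities on all sheets are algebraic, and they lie over a discrete set.
2. The conjecture is false for analytic maps in general, and it already fails arbitrarily close to the limit of roundness.
3. There is never a natural boundary, and the convergence can be accelerated along almost every ray. This holds for any number of branches and any integer jumps.

Throughout, $C$ denotes a constant that may change from line to line, and $A\asymp B$ means that $A/B$ lies between two positive constants.

# The model and its determinant

The map in a cell is specified by its inverse branches $\psi_i:I\to I$, finite in number, where $I$ is a compact interval. They are real-analytic, satisfy $0<|\psi_i'|<1$, and have images with disjoint interiors. Branch $i$ moves the particle by $n_i\in\mathbb Z$ cells.

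A word $\omega$ in the branches gives a composition $\psi_\omega$ with a fixed point $x_\omega$ and stability $\Lambda_\omega=1/\psi_\omega'(x_\omega)$. The word is *returning* if its jumps add to zero. The cycle expansion is the power series of

$$\zeta^{-1}(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{\substack{|\omega|=n\\ \text{returning}}}\frac1{|\Lambda_\omega|}\Big).\tag{1}$$

Call a bounded complex domain $U\supset I$ *admissible* if every $\psi_i$ is holomorphic and injective near $\overline U$ and maps $\overline U$ into $U$. A thin neighborhood of $I$ is always admissible. For $j=0,1$ define

$$L_ih=|\psi_i'|\,(\psi_i')^j\;h\circ\psi_i$$

on the square-integrable holomorphic functions on $U$. Here $|\psi_i'|$ means whichever of $\pm\psi_i'$ is positive on $I$.

I use two known facts. The singular values of $L_i$ decay exponentially [10]. The product of the $L_i$ belonging to a word has trace [11]

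$$\frac{|\Lambda_\omega|^{-1}\Lambda_\omega^{-j}}{1-\Lambda_\omega^{-1}}.\tag{2}$$

It follows that $F_j(z,w)=\det\big(1-z\sum_iw^{n_i}L_i\big)$ is holomorphic for $z\in\mathbb C$, $w\ne0$, and is independent of $U$. Bounding a determinant by the product of $1+s_n$ over the singular values $s_n$ gives

$$\ln|F_j(z,w)|\le C\big(1+(\ln^+|z|)^2+(\ln|w|)^2\big).\tag{3}$$

As in [1], averaging over the phase of $w$ selects the returning words. By (2), for small $z$,

$$\zeta^{-1}=\frac{d_0}{d_1},\qquad d_j(z)=\exp\int_0^{2\pi}\frac{d\theta}{2\pi}\ln F_j(z,e^{i\theta}).\tag{4}$$

I drop the index $j$ when an argument applies to both values.

**Moving the contour.** Suppose that $F(z,\cdot)$ has no zero on $|w|=r$ and has winding number $m$ there. Let $C_r(z)$ be the exponential of the mean of $\ln(w^{-m}F)$ over that circle. It is holomorphic and nonzero as long as the circle stays free of zeros. For $r<r'$,

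$$C_r=C_{r'}\prod_l(-w_l),\tag{5}$$

where the $w_l$ are the zeros between the two circles, with multiplicity. Indeed, (5) is immediate for a factor $1-w/w_l$, and a factor without zeros in the annulus contributes equally to both sides.

**Two branches.** Mainieri's model has two branches $\psi_\pm$ with jumps $\pm1$. In this case put

$$\Delta(u,v)=\det(1-uL_+-vL_-),\qquad u=zw,\quad v=z/w,\quad t=uv=z^2 .$$

I regard $\zeta$ as a function of $t$. Either $u$ or $v$ can serve as the variable of integration in $C_r$, and $d=C_r$ when $r$ is small and $|t|\ll r^2$.

There is always a branch point. This is the local result behind [7, 8], and I recall the reason. Take $j=0$, and let $e^{P(\sigma)}$ be the leading eigenvalue of $e^\sigma L_++e^{-\sigma}L_-$. By Ruelle's Perron–Frobenius theory [12] it is simple, $P''>0$, and $P$ has a minimum at some $\sigma_0$. Put $t_c=e^{-2P(\sigma_0)}$ and $u_c=t_c^{1/2}e^{\sigma_0}$.

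For $|u|=u_c$ and $|t|\le t_c$, the same theory shows that $\Delta(u,t/u)$ vanishes only at $(t_c,u_c)$. (The two fixed points force $u$ and $v$ to be positive at such a zero.) Two roots meet there, and for $t<t_c$ the outer one is $u_c+a\sqrt{t_c-t}+\cdots$ with $a>0$. By (5), $d_0$ is this root times a nonzero holomorphic factor. The series for $\ln d_1$ converges in a larger disk. So $\zeta^{-1}$ has radius of convergence $t_c$ and a square root branch point at $t_c$.

# Factorization

Let $x_\pm$ be the fixed point of $\psi_\pm$ and let $\mu_\pm=\psi_\pm'(x_\pm)$. Each branch is linearized by its Koenigs function

$$\varphi_\pm=\lim_{n\to\infty}\frac{\psi_\pm^n-x_\pm}{\mu_\pm^n},\qquad \varphi_\pm\circ\psi_\pm=\mu_\pm\varphi_\pm ,$$

which is holomorphic and injective near the closure of any admissible domain. I call the map **round** if there is an admissible $U$ such that, for each sign, there are radii $r<\rho$ with

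$$\{|X|\le r\}\subset\varphi_\pm(U)\subset\{|X|<\rho\},\qquad \frac\rho r<\frac1{|\mu_\pm|}.\tag{6}$$

Maps with two linear branches are round, with $U$ a large disk. So are their small holomorphic perturbations on that disk.

Round maps need not be close to linear. For the continued fraction branches $1/(1+x)$ and $1/(2+x)$, take $U=\{|x-1|<1\}$. The Koenigs functions are multiples of $(x-x_\pm)/(x+1/x_\pm)$. The ratios of outer to inner radius are $1$ and about $2.1$, while $1/|\mu_\pm|$ is about $2.6$ and $5.8$.

Roundness lets one enclose a finite set of roots by circles that no root crosses. Consider the $+$ branch and omit its subscript from $\mu$ and $\varphi$. The substitution $h\mapsto(\varphi')^{1+j}\,h\circ\varphi$ is an isomorphism between the function spaces on $\varphi(U)$ and on $U$. It turns $L_+$ into the operator $h(X)\mapsto\lambda_0h(\mu X)$, where $\lambda_k=|\mu|\mu^{j+k}$. Thus $\Delta(u,0)=\prod_{k\ge0}(1-u\lambda_k)$.

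The Taylor coefficients of $h$ at $X=0$ obey $|h_k|\le Cr^{-k}\|h\|$, and $\|X^k\|\le C\rho^k$. Since $|\mu|\rho<r$, the series

$$(1-uL_+)^{-1}h=h+\sum_{k\ge0}\frac{u\lambda_k}{1-u\lambda_k}\,h_kX^k$$

converges in norm. Take $u$ on the circle

$$|u|=r_K^+=|\lambda_0|^{-1}|\mu|^{1/2-K},$$

which encloses exactly $K$ zeros of $\Delta(u,0)$. The $k$-th fraction is then at most $C\min(1,|\mu|^{k-K})$ in modulus. Summing two geometric series bounds the resolvent by $C(\rho/r)^K$.

On the same circle $|v|=|t/u|\le C|t||\mu|^K$. The trace norm of $A=v(1-uL_+)^{-1}L_-$ therefore satisfies

$$\|A\|_1\le C|t|\beta^K,\qquad \beta=|\mu|\rho/r<1 .\tag{7}$$

Fix $R$, and take $K$ so large that (7) is at most $1/2$ for $|t|<R$. In the identity

$$\Delta(u,v)=\Delta(u,0)\det(1-A),$$

the last factor then has a single-valued logarithm, bounded by $2\|A\|_1$. So $\Delta(u,t/u)$ has no zero on $|u|=r_K^+$, and its winding number there is $K$.

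Exchanging the branches gives a circle $|v|=r_K^-$ without zeros, on which the winding number with respect to $u$ is $-K$. We may assume $r_K^+r_K^->R$. All these requirements are met with $K=O(\ln R)$ as $R\to\infty$.

For $0<|t|<R$, the annulus $|t|/r_K^-<|u|<r_K^+$ thus contains exactly $2K$ zeros. Their symmetric functions are holomorphic and bounded, and so extend to $t=0$. The zeros are therefore the roots of a monic polynomial $Q(t,u)$ of degree $2K$ with coefficients holomorphic in $|t|<R$.

As $t\to0$, $K$ of the roots tend to the points $1/\lambda_k$, $0\le k<K$. Call these $a_k(t)$. The other $K$ tend to zero. Now move the contour in (5) from a small circle out to $|u|=r_K^+$. The factor $\Delta(u,0)$ contributes $\prod_{k<K}(-\lambda_k)$ to $C_{r_K^+}$, so

$$d(t)=e^{\eta_K(t)}\prod_{k<K}\lambda_ka_k(t),\qquad |\eta_K(t)|\le C|t|\beta^K.\tag{8}$$

Here $\eta_K$ is the mean of $\ln\det(1-A)$, which is holomorphic in all of $|t|<R$.

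It remains to locate the singularities. The roots of $Q$ are holomorphic except at a discrete set of collision points, where they have Puiseux expansions. Increasing $K$ by one adds one simple root in each of two new annuli that contain no other root. It therefore adds no collision in $|t|<R$, and the collision points for all $R$ together form a discrete subset of the plane. Applying (8) for $j=0$ and $j=1$ proves the conjecture for round maps.

**Result 1.** *For a round map and any $R\ge2$ there is a factorization*

$$\zeta^{-1}(t)=H(t)\,\frac{a_0(t)\cdots a_{K-1}(t)}{\tilde a_0(t)\cdots\tilde a_{K-1}(t)},\qquad K=O(\ln R).\tag{9}$$

*The factor $H$ is holomorphic and free of zeros in $|t|<R$. The $a_k$ and the $\tilde a_k$ are roots of two monic polynomials of degree $2K$ with coefficients holomorphic in that disk. Continuation within the disk produces at most $16^K$ sheets. There is a discrete set $S\subset\mathbb C$ such that $\zeta^{-1}$ continues along every path avoiding $S$, and every singularity on every sheet is algebraic.*

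For small $t$ one can let $K\to\infty$ in (8), which gives the exact product $d=\prod_{k\ge0}\lambda_ka_k(t)$. If both branches are linear with slope of modulus $\Lambda$, all factors but one cancel in $d_0/d_1$. What is left is $a_0/\Lambda$, with $a_0+t/a_0=\Lambda$. This is Mainieri's solution $\frac12\big(1+\sqrt{1-4t/\Lambda^2}\big)$.

# A model beyond the threshold

Condition (6) could be an artifact of the estimate. To test it, take

$$\psi_+(x)=\mu x,\qquad \psi_-(x)=1+\nu\sqrt{x+\delta},\tag{10}$$

with $0<\mu<1$, $\delta>0$ and $\nu>0$ small, on $I=[0,x_-]$. Here $x_-=1+O(\nu)$. The expanding map is linear on one branch. On the other it is the quadratic $(x-1)^2/\nu^2-\delta$.

For $\rho>1$ and $0<r'<\min(\delta,1)$, let $U$ be the disk $|x|<\rho$ with the wedge $\operatorname{Re}x+|\operatorname{Im}x|\le-r'$ removed. This domain is admissible when $\nu$ is small.

The function $\varphi_-$ is injective on a fixed larger domain and has $\varphi_-'(x_-)=1$. By Koebe's theorems the ratio of the radii of $\varphi_-(U)$ stays bounded as $\nu\to0$. Since $\mu_-=O(\nu)$, condition (6) holds for the $-$ branch.

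For the $+$ branch $\varphi_+(x)=x$, and the ratio of radii can be brought as close as we like to $\max(1,1/\delta)$. So **the map is round for small $\nu$ if $\delta>\mu$.**

Now let $\delta<\mu$, take $j=0$, and put

$$c=\frac{1+\sqrt{1-\nu^2\delta}}{2\delta}.$$

For small $\nu$ the product $c\mu$ exceeds 1 and stays away from 1. In the appendix I construct an integral operator $\mathcal K(s)$ such that

$$\Delta(u,v)=\Delta(u,0)\det\big(1-v\mathcal K(\mu u)\big),\tag{11}$$

and prove the following. Here $\kappa(s)$ is the eigenvalue of $\mathcal K(s)$ of largest modulus.

**(A)** As $\nu\to0$, $\det(1-v\mathcal K(s))=1-\nu vG(s)+o(1)$, uniformly for $|s|\le1/2$ and bounded $\nu v$. The function $G$ is holomorphic there, and $G(0)\ne0$.

**(B)** On a neighborhood $\mathcal N$ of some ray from $s=0$, the eigenvalue $\kappa$ is unique, simple and holomorphic. It satisfies $|\kappa(s)|\asymp\nu c^k/\sqrt k$, where $k\ge1$ is the least integer with $\mu^k|s|\le1$. The constants are independent of small $\nu$.

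**(C)** There is a function $\Theta$, meromorphic for $s\neq0$, whose poles are the integer powers of $\mu$ and which satisfies $\Theta(s)=-c\,\Theta(\mu s)$. There are numbers $M_k$ with $|M_k|\asymp\nu c^k/\sqrt k$ such that $\kappa(\mu^{-k}s)/M_k\to\Theta(s)$. The convergence is uniform on compact sets free of zeros and poles of $\Theta$, and on such sets the eigenvalue is unique and simple for large $k$.

By (11), the formulas

$$v=\frac1{\kappa(s)},\qquad t=t(s)=\frac{s}{\mu\kappa(s)}\tag{12}$$

parametrize a root of $\Delta(t/v,v)$. By (B) and $c\mu>1$, there is a number $T$, independent of $\nu$, such that $|t(s)|\le T/(2\nu)$ on $\mathcal N$.

**The zeta function follows this root.** Choose $V\ge2T$ so large that $V|G(\mu u)|\ge2$ for $|u|\le T/V$. By (A), if $\nu$ is small and $|t|<T/\nu$, then $\Delta(t/v,v)$ has no zero on $|v|=V/\nu$ and has winding number one there.

For small $t$ there is thus exactly one root $v(t)$ between a small circle and this one. It is the root (12) near $s=0$. By (5), $d_0(t)$ equals $v(t)$ times a function that is holomorphic and nonzero in $|t|<T/\nu$.

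The factor $d_1$ is harmless. There are at most $4^n$ returning words of length $2n$, and each has $1/\Lambda_\omega\le(\mu\nu/2\sqrt\delta)^n$. Hence $\ln d_1$ converges for $|t|<\delta/(\mu\nu)^2$, a disk that contains $|t|<T/\nu$ when $\nu$ is small. We conclude that

$$\zeta^{-1}(t)=H(t)\,v(t),\tag{13}$$

with $H$ holomorphic and free of zeros in $|t|<T/\nu$. From here on $\nu$ is fixed.

**A singularity that is not algebraic.** Let $s$ go from $0$ to infinity in $\mathcal N$, avoiding the isolated zeros of $t'(s)$. Then $v$, and with it $\zeta^{-1}$, continues analytically along the path $t(s)$. By (B), for large $s$,

$$|t|\asymp\sqrt k\,(c\mu)^{-k},\qquad|\zeta^{-1}|\asymp\sqrt k\,c^{-k}.$$

The path therefore comes back to the origin on another sheet. Eliminating $k$ gives

$$|\zeta^{-1}(t)|\asymp|t|^{\gamma}\Big(\ln\frac1{|t|}\Big)^{(1-\gamma)/2},\qquad\gamma=\frac{\ln c}{\ln(c\mu)}>1.\tag{14}$$

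At an algebraic singularity the modulus is comparable to a rational power of $|t|$ along every approach. The logarithm in (14) excludes this.

**Accumulation of branch points.** The function $s\Theta'/\Theta-1$ is invariant under $s\mapsto\mu s$, so it is meromorphic on a torus. It has a pole, and hence it has a zero $s_1$. At $s_1$ the function $\Theta$ is finite and nonzero, and $s/\Theta(s)$ has a critical point.

Join $s_1$ to the ray in (B) by an arc that avoids the zeros and poles of $\Theta$. By (C), $\mu^{k+1}M_k\,t(\mu^{-k}s)\to s/\Theta(s)$ near this arc. Hurwitz's theorem then gives, for every large $k$, a critical point of $t(s)$ near $\mu^{-k}s_1$. It can be reached from $\mathcal N$ without leaving $|t|<T/\nu$.

The critical values are nonzero and tend to zero. At each of them $s$ is a branched function of $t$. So are $v=\mu t/s$ and, by (13), $\zeta^{-1}$.

**Result 2.** *Fix $\mu$ and $\delta\ne\mu$, and let $\nu$ be sufficiently small. If $\delta>\mu$, the map (10) is round and Result 1 applies. If $\delta<\mu$, its zeta function has a non-algebraic singularity of the form (14), and infinitely many branch points accumulate over $t=0$. In particular, Result 1 becomes false if $1/|\mu_\pm|$ in (6) is replaced by $q/|\mu_\pm|$ for any $q>1$.*

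For the last assertion, take $\mu/q<\delta<\mu$ and the domain $U$ above.

# Continuation along rays

Something can be said without roundness. I return to any number of branches, arbitrary integer jumps, and the variable $z$. The method is the length–area argument behind Gross's star theorem for inverses of meromorphic functions [13]. For general implicit functions the classical conclusion is weaker [14]. Here the bound (3) is just strong enough for Gross's argument to work.

Since $F(0,w)=1$, the zero set of $F$ contains no line $w=\text{const}$. Apart from a discrete family of lines $z=\text{const}$ and a discrete set of points, it is locally the graph of a holomorphic root $w(z)$. Let $E$ be the countable set of $z$ over which this fails somewhere.

Fix $z_0$. Call an open ray from $z_0$ *good* if it misses $E$ and every root over any of its points continues along the rest of the ray.

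**Almost every ray is good.** On a ray that misses $E$, a root can fail to continue only if $|\ln|w||\to\infty$. Otherwise it would have a cluster point on one of the local graphs, and would coincide with that graph.

The graphs have a countable cover. It is thus enough to fix a root that is holomorphic and bounded away from $0$ and $\infty$ near an arc of a circle $|z-z_0|=R_1$, and to fix $R_2>R_1$. We must show that the set $B$ of directions through the arc in which the root escapes before radius $R_2$ has measure zero.

Continue the root outward from the open arc, along each ray, as far as the graphs allow but not beyond $R_2$. This defines a holomorphic function $w$ on an open set $D$. In the coordinate $Z=\ln(z-z_0)$, the set $D$ has finite area.

For large $\sigma$, the level set $\Gamma_\sigma=\{|\ln|w||=\sigma\}$ in $D$ meets every ray with direction in $B$. Its length is therefore at least the outer measure $|B|$. With $W=\ln w$, the Cauchy–Schwarz inequality gives

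$$|B|^2\le\int_{\Gamma_\sigma}|W'|\,|dZ|\;\int_{\Gamma_\sigma}\frac{|dZ|}{|W'|}.\tag{15}$$

Fix $w$ with $|\ln|w||=\sigma$, and let $n$ be the number of zeros of $F(\cdot,w)$ in $|z|\le|z_0|+R_2$. Jensen's formula on a circle $e^\sigma$ times larger, together with (3) and $F(0,w)=1$, gives $n\sigma\le C\sigma^2$. So the two circles $|w|=e^{\pm\sigma}$ are covered at most $C\sigma$ times, and the first integral in (15) is at most $C\sigma$.

By the coarea formula, the integral over $\sigma$ of the second factor is at most the area of $D$. Hence $|B|^2\int^\infty d\sigma/\sigma$ is finite, and $|B|=0$.

**From roots to the zeta function.** Say that a germ has *product form* if it equals $\pm C_r\prod_lw_l^{e_l}$, with finitely many roots $w_l$ and integer exponents. Near the origin $d=C_1$ has this form.

Such a germ continues along the whole of a good ray and keeps its form. Suppose it has been continued up to, but not including, a point $z_1$. Choose a circle $|w|=r'$ that is free of zeros for $z$ near $z_1$. Just before $z_1$, use (5) to replace $C_r$ by $C_{r'}$ and finitely many roots. All factors now continue past $z_1$.

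Taking rays that are good for both $F_0$ and $F_1$ continues $\zeta^{-1}=d_0/d_1$ from the origin. Any other germ of $\zeta^{-1}$, at a point $z_0$, is reached through a finite chain of disks. Good directions are dense at every point, so the chain can be followed by a polygon whose edges lie on good rays. The last vertex can be placed on any prescribed good ray from $z_0$, inside the last disk. The germ is a quotient of product forms there, so it continues along that ray.

**Accelerating the convergence.** Let $F_{j,N}$ be the Taylor polynomial of $F_j$ of degree $N$ in $z$. It is a Laurent polynomial in $w$, determined by the cycles of length at most $N$, returning or not. Substituting it in (4) defines an algebraic function $\zeta_N^{-1}$ of the kind considered in the appendix of [1]. By (3) and Cauchy's estimate, there is a $b>0$ such that $F_j-F_{j,N}=O(e^{-bN^2})$ on compact sets.

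On a compact segment of a good ray from the origin, the continuation above uses finitely many circles $|w|=r$ and finitely many roots. A root of multiplicity $m$ occurs only through powers of $w_l^m$, and

$$w_l^m=\exp\frac1{2\pi i}\oint\ln w\;\frac{\partial_wF}{F}\,dw$$

around a small circle. Thus the segment is covered by finitely many disks, on each of which $\zeta^{-1}$ is given by finitely many contour integrals. The contours can be chosen so that the determinants stay away from zero on them.

For large $N$, Rouché's theorem shows that $F_{j,N}$ has the same winding numbers on all these contours. The same formulas, matched by (5), then continue $\zeta_N^{-1}$. Each integral changes by $O(e^{-bN^2})$.

**Result 3.** *For every analytic map and any integer jumps, each germ of $\zeta^{-1}$, on any sheet, continues to infinity along almost every ray from its center. In particular there is no natural boundary. On almost every ray from the origin, uniformly on compact segments,*

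$$\zeta_N^{-1}(z)=\zeta^{-1}(z)+O(e^{-bN^2}).$$

For comparison, the ordinary cycle expansion of the two-branch model diverges whenever $|z|^2>t_c$.

# Conclusions

The factorization found in [1] survives when the branches are curved, provided the map is round. The polynomial that describes the singular factor then has a degree that grows only as the logarithm of the radius of the disk. Analyticity alone is not enough. In the family (10) the behavior changes, for small $\nu$, at $\delta=\mu$, and this is exactly where the roundness estimate runs out. On both sides of the threshold the expansion can be summed far beyond its first branch point.

I have shown that the constant in (6) is optimal. I have not shown that every map that fails to be round has a non-algebraic singularity. The results concern pruning by the condition of return, and make no claim about pruning by tangencies in billiards.

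# Appendix

Here I prove (11) and statements (A), (B) and (C) for the map (10) with $\delta<\mu$ and $j=0$.

**The integral operator.** Put

$$x(p)=p^2-\delta,\qquad y(p)=1+\nu p,\qquad g(p)=y(p)/x(p).$$

The function $g$ has a critical point at $p_*=(\sqrt{1-\nu^2\delta}-1)/\nu=O(\nu)$, and $g(p_*)=-c$.

Fix $\rho$ with $1<\rho<1/\mu$. Let $\Omega$ be the Jordan domain $\{\operatorname{Re}p>0,\ |p^2-\delta|<\rho\}$ translated by $p_*$, and let $\Gamma$ be its boundary. The contour passes vertically through $p_*$.

At $\nu=0$, $x$ maps $\Gamma$ onto the union of $[-\rho,-\delta]$ and the circle $|x|=\rho$. For small $\nu$, therefore, all ratios $y(p)/x(p')$ with $p,p'\in\Gamma$ lie in a fixed compact subset of $\{|\xi|>\mu\}\setminus[1,\infty)$. For $\xi$ in this region define

$$\Phi(s;\xi)=\sum_{n\ge0}\frac{s^n}{1-\mu^n\xi}.$$

The series converges for $|s|<1$ and satisfies

$$\Phi(s;\xi)=\frac1{1-s}+\xi\,\Phi(\mu s;\xi).\tag{16}$$

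This continues it to all $s$, with poles at $1,\mu^{-1},\mu^{-2},\dots$ On Lipschitz functions on $\Gamma$ define

$$\mathcal K(s)h(p)=\frac{\nu}{2\pi i}\oint_\Gamma\Phi\Big(s;\frac{y(p)}{x(p')}\Big)h(p')\,\frac{dp'}{x(p')}.$$

Its determinant is the classical Fredholm determinant of a continuous kernel. The kernel is smooth in $p$, so restricting to Lipschitz functions does not change the nonzero eigenvalues.

Let $\chi_n(p)=\sqrt{\delta+\mu^ny(p)}$. The change of variable $y$ conjugates $\chi_n$ to $\psi_-\circ\psi_+^n$. For small $\nu$ every $\chi_n$ maps $\overline\Omega$ into a small neighborhood of $[\sqrt\delta,\sqrt{1+\delta}]$, which lies in $\Omega$, while $-\chi_n$ stays outside $\overline\Omega$.

For small $u$ we have $\mathcal K(\mu u)=\sum_nu^nA_n$, where $A_n$ has the kernel

$$\frac{1}{2\pi i}\,\frac{\nu\mu^n}{p'^2-\chi_n(p)^2}.$$

If $h$ is holomorphic near $\overline\Omega$, the residue theorem gives $A_nh=\chi_n'\,h\circ\chi_n$. In the trace of a product of the $A_n$, all integrals but the last are of this kind. The last has a single pole, at the fixed point of the corresponding composition $Y$ of the $\chi_n$, and it gives $Y'/(1-Y')$.

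By (2), this is the trace of the matching product of the operators $L_+^nL_-$. So $\mathcal K(\mu u)$ and $(1-uL_+)^{-1}L_-$ have the same traces of all powers. This proves (11) for small $u$ and $v$, and analytic continuation proves it in general.

**Bounded $s$.** Identify the contours for different $\nu$ by translation. As $\nu\to0$, the kernel of $\mathcal K(s)/\nu$ converges, together with its derivative in $p$, to a kernel independent of $p$. The convergence is uniform for $s$ in compact sets without poles. The limit has rank one, and its trace is

$$G(s)=\sum_{n\ge0}\frac{s^n}{2\sqrt{\delta+\mu^n}},$$

continued meromorphically. This proves (A). It also shows that, on a compact set without zeros or poles of $G$ and for small $\nu$, there is a unique simple dominant eigenvalue $\kappa=\nu(G+o(1))$.

**Large $s$.** Iterating (16) gives $\Phi(\mu^{-k}s;\xi)=\xi^k\theta_k(s;\xi)$, where

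$$\theta_k(s;\xi)=\Phi(s;\xi)+\sum_{m=1}^k\frac{\xi^{-m}}{1-\mu^{-m}s}.$$

Because $|\xi|>\mu$, the $\theta_k$ converge to a function $\theta(s;\xi)$, locally uniformly for $s\ne0$ away from the integer powers of $\mu$. By (16), $\theta(s;\xi)=\xi\,\theta(\mu s;\xi)$. There is a pole at $s=1$, and so at every integer power of $\mu$. Put $\Theta(s)=\theta(s;-c)$.

Conjugating $\mathcal K(\mu^{-k}s)$ by multiplication by $y^k$ turns it into

$$h\mapsto\int_\Gamma\theta_k\Big(s;\frac{y(p)}{x(p')}\Big)h(p')\,dm_k(p'),\qquad dm_k=\frac{\nu}{2\pi i}\,g(p')^k\frac{dp'}{x(p')}.\tag{17}$$

At $\nu=0$, we have $g(i\tau)=-1/(\delta+\tau^2)$ on the vertical part of $\Gamma$, and $|g|=1/\rho<1/\delta$ on the rest. For small $\nu$, and uniformly in $\nu$, it follows that

$$g(p_*+i\tau)=-c\,e^{-\alpha_\nu\tau^2+O(\tau^3)},\qquad |g(p)|\le c\,e^{-\alpha|p-p_*|^2}\quad\text{on }\Gamma,$$

where $\alpha_\nu\to1/\delta$ and $\alpha>0$ is fixed. Let $M_k=\int dm_k$. Laplace's method gives, for large $k$ and uniformly in $\nu$,

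$$|M_k|\asymp\frac{\nu c^k}{\sqrt k},\qquad\int_\Gamma|p-p_*|\,|dm_k|\le\frac{C\nu c^k}{k}.\tag{18}$$

The $\theta_k$ are holomorphic in $\xi$ and uniformly bounded near the relevant compact set. Replacing $p'$ by $p_*$ in the factor $\theta_k\,h(p')$ of (17) therefore changes it by at most $C|p'-p_*|\,\|h\|$, measured in the Lipschitz norm in $p$. By (18), the operator (17) divided by $M_k$ converges in norm to

$$h\mapsto\theta\Big(s;\frac{y(\cdot)}{x(p_*)}\Big)\,h(p_*).$$

The convergence is uniform in small $\nu$ and locally uniform in $s$. The limit has rank one, with eigenvalue $\Theta(s)$. Wherever $\Theta$ stays away from zero, perturbation theory gives one simple eigenvalue $M_k(\Theta(s)+o(1))$, with all the others $o(|M_k|)$. This proves (C).

**Choice of the ray.** Choose a ray from the origin that avoids the positive real axis and the countably many zeros of $G$ and of $\theta(\cdot\,;-1/\delta)$. Since $c\to1/\delta$, the function $\Theta$ is bounded away from zero on the part $\mu\le|s|\le1$ of this ray, uniformly for small $\nu$.

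The estimate for large $s$ then gives (B) on the ray for all $k>k_0$, with $k_0$ independent of $\nu$. After decreasing $\nu$, the estimate for bounded $s$ gives it on the remaining segment $|s|\le\mu^{-k_0}$. A simple dominant eigenvalue persists and varies holomorphically, so (B) extends to a neighborhood of the ray.
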